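\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ii}{\mathrm i}

\title[Non-Convergence of Godunov--Powell Schemes]
{Non-Convergence of High-Order Godunov--Powell Schemes for Compressible MHD: A Spurious Entropy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
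Many entropy-stable and positivity-preserving schemes for multidimensional ideal magnetohydrodynamics (MHD) discretize the nonconservative Godunov--Powell source. Computations going back to T\'oth indicate that this source can produce wrong jump conditions. We prove that it does, at every order of accuracy.

Near suitable states, the numerical solutions obey an additional entropy inequality that every shock violates. Consequently, for divergence-free planar data, numerical solutions that stay in a fixed neighborhood of such a state have an $L^1$ error bounded below, as the mesh is refined, by a constant times the entropy produced by the exact solution. No variation bound or discrete shock profile is assumed. The result holds for semidiscrete discontinuous Galerkin methods of every odd degree on uniform Cartesian meshes, and of every degree on meshes with alternating cell widths. On the latter meshes it also holds for the fully discrete multi-entropy stable schemes of Cao, Wu, and Yuan: at first order as they stand, and at any order after one further limiting step that is inactive on resolved smooth solutions. Finally, we construct an entropy-stable sequence that converges boundedly to a function that is not a weak solution, so the Lax--Wendroff theorem is false for Godunov--Powell schemes.
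\end{abstract}

\maketitle

\section{Introduction}

The equations of ideal compressible magnetohydrodynamics (MHD) read
\begin{equation}\label{eq:mhd}
U_t+\sum_i\partial_iF_i(U)=0,\qquad \nabla\cdot\bm B=0,
\end{equation}
where
\[
U=\begin{pmatrix}\rho\\ \rho\bm v\\ \bm B\\ E\end{pmatrix},\qquad
F_i=\begin{pmatrix}\rho v_i\\ \rho v_i\bm v-B_i\bm B+p_{\rm tot}\bm e_i\\ v_i\bm B-B_i\bm v\\ v_i(E+p_{\rm tot})-B_i\,\bm v\cdot\bm B\end{pmatrix}.
\]
Here $p_{\rm tot}=p+|\bm B|^2/2$ and $p=(\gamma-1)(E-\rho|\bm v|^2/2-|\bm B|^2/2)$, with $\gamma>1$. Admissible states have $\rho,p>0$. The specific entropy is $s=\log p-\gamma\log\rho$, and the convex Harten entropies are $-\rho f(s)$ with $f'>0$ and $f'>\gamma f''$.

A discrete magnetic field is rarely solenoidal, and off the constraint these functions are no longer entropies of \eqref{eq:mhd}. The standard remedy \cite{Godunov,Powell} is to discretize
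\begin{equation}\label{eq:gp}
U_t+\sum_i\partial_iF_i(U)+(\nabla\cdot\bm B)\,S(U)=0,\qquad S=(0,\bm B,\bm v,\bm v\cdot\bm B)^\top .
\end{equation}
This form underlies the entropy-stable schemes of \cite{CK,LSZ,YWS} and the positivity-preserving, locally divergence-free (LDF) schemes of \cite{WS18,WS19}. Using entropy limiters \cite{EPO,LGJS}, Liu, Jiang, and Sun \cite{LJS} and Cao, Wu, and Yuan \cite{CWY} recently obtained explicit high-order schemes with fully discrete entropy inequalities. Those of \cite{CWY} are positive and LDF, and they satisfy any prescribed finite family of Harten inequalities.

None of these schemes is conservative, so the Lax--Wendroff theorem \cite{LW} does not apply. The conflict between entropy stability and conservation is pointed out in \cite{CK,LSZ,CWY}. The closest earlier result is the numerical observation of T\'oth \cite{Toth} that Powell's scheme yields wrong jumps for shocks oblique to the grid. On the other hand, the first-order Lax--Friedrichs scheme on a uniform Cartesian mesh preserves a discrete divergence \cite{Wu18}, and then the source vanishes for compatible data. In the general theory, Hou and LeFloch \cite{HL} showed that limits of nonconservative scalar schemes carry a measure source. Castro, LeFloch, Mu\~noz-Ruiz, and Par\'es \cite{CLMP} identified such a measure for systems under a variation bound and found it to be nonzero in computations; see also \cite{AK}. We know of no proof that the error persists for a Godunov--Powell scheme.

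Three difficulties stand in the way. First, the error is created inside the numerical shock layer, about which little is known for high-order schemes. Second, no variation bound is available. Third, momentum and energy are not conserved, so the relative entropy method does not control the numerical solution. This leaves the following question open:
\begin{center}
\emph{Do Godunov--Powell schemes, with all their stability properties,\\ converge to solutions of the MHD equations once shocks are present?}
\end{center}

We show that in general they do not. The main contributions are as follows.
\begin{itemize}[leftmargin=2em,itemsep=0.4em]
\item We prove a \emph{spurious entropy inequality} for discontinuous Galerkin (DG) schemes of any degree on any periodic mesh, under a sign condition on four numbers obtained from a cell problem (Theorem~\ref{thm:H}). It says that the scheme cannot dissipate magnetoacoustic waves without creating magnetic monopoles.
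\item We compute these numbers for every degree. This gives a lower bound for the error, proportional to the entropy production of the exact solution (Theorem~\ref{thm:main}). The bound covers a class of fully discrete LDF schemes and, on uniform meshes, first-order schemes with characteristic dissipation.
\item We give an explicit counterexample to the Lax--Wendroff theorem (Theorem~\ref{thm:lw}).
\end{itemize}
The proof of the first result uses Bloch waves and a compensating function in the sense of Shizuta and Kawashima \cite{SK}. Its key point is that $\rho B_n$, where $B_n$ is the normal field, is conserved by smooth planar solutions of \eqref{eq:gp}, while its discrete production can have a definite sign. Remark~\ref{rem:scope} states what is not covered.

The paper is organized as follows. Section~\ref{sec:schemes} describes the schemes and states the non-convergence theorem. Section~\ref{sec:H} proves the spurious entropy inequality, Section~\ref{sec:coef} verifies its hypotheses, and Section~\ref{sec:time} treats time discretization and limiting. Section~\ref{sec:lw} disproves the Lax--Wendroff theorem, and Section~\ref{sec:con} concludes. Appendix~\ref{app} contains two algebraic computations.

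On a face with unit normal $\bm\nu$ pointing from the minus side to the plus side, $[w]=w^+-w^-$ and $\{w\}=(w^++w^-)/2$. Subscripts $\nu$, $n$, $\tau$ denote components along $\bm\nu$, $\bm n$, $\bm\tau$. Repeated spatial indices are summed, and constants never depend on the mesh size.

\section{Discretizations and the non-convergence theorem}\label{sec:schemes}

\subsection{Planar solutions and periodic meshes}
Until Section~\ref{sec:lw} we work in two dimensions with $v_3=B_3=0$, so that $U\in\R^6$. The equations and the schemes preserve this class. Let $A_\nu=DF_\nu+S\,DB_\nu$. With a dot denoting $\partial_t+\bm v\cdot\nabla$, the system \eqref{eq:gp} is
\begin{equation}\label{eq:prim}
\dot\rho=-\rho\nabla\cdot\bm v,\quad
\rho\dot{\bm v}=(\bm B\cdot\nabla)\bm B-\nabla p_{\rm tot},\quad
\dot{\bm B}=(\bm B\cdot\nabla)\bm v-\bm B\,\nabla\cdot\bm v,\quad \dot s=0 .
\end{equation}
Fix a unit vector $\bm n$, and set $\bm\tau=(-n_2,n_1)$ and $x=\bm n\cdot\bm x$. A function is \emph{planar} if it depends on space only through $x$.

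Fix an admissible state $U_*$ with $B_n\ne0$ and $B_\tau\ne0$, and let $\mathbb B_R$ be the ball of radius $R$ about it. The Hessian $H$ of $-\rho s$ at $U_*$ symmetrizes the matrices $A_\nu^*=A_\nu(U_*)$. In primitive increments it is
\begin{equation}\label{eq:hess}
\frac\rho\gamma(s')^2+\frac{(\gamma-1)\rho}{\gamma p^2}(p')^2+\frac{(\gamma-1)\rho}{p}\bigl(\rho|\bm v'|^2+|\bm B'|^2\bigr);
\end{equation}
see \cite[Appendix A]{CWY}. The matrix $A_n^*$ has four simple magnetoacoustic eigenvalues. Their eigenvectors $r_1,\dots,r_4$ have zero $B_n$ component. It also has the double eigenvalue $v_n$, whose eigenspace is $\mathcal E_0=\{p'=0,\ \bm v'=0,\ B_\tau'=0\}$.

A \emph{planar entropy solution} is a planar weak solution of \eqref{eq:mhd}, $1$-periodic in $x$, with values in a compact set of admissible states and with $(\rho s)_t+(\rho v_ns)_x\ge0$. Its initial datum $U_0$ is included in the weak formulation. Its normal field $B_n$ is constant. In Lagrangian coordinates the inequality reads $s_t\ge0$ \cite{Wagner}. Hence, for every increasing $f$ and almost every $t$,
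\begin{equation}\label{eq:mono}
\int_0^1\rho f(s)\,dx\,\Big|_0^t\ge0 .
\end{equation}
The \emph{entropy production} $\Sigma(t)=\int_0^1\rho s\,dx\,|_0^t$ is positive once a shock is present.

Let $\mathcal T$ be a conforming polygonal mesh of $\R^2$, invariant under a lattice $\Gamma$. We assume that $\bm n$ is \emph{rational}: $\Gamma$ has a basis $\bm g_0,\bm g_1$ with $\bm n\cdot\bm g_0=0$ and $L:=\bm n\cdot\bm g_1>0$. For $h=1/(ML)$ with $M\in\mathbb N$, we use the mesh $h\mathcal T$ on the torus $\mathbb T_h$ with periods $h\bm g_0$ and $hM\bm g_1$. A translation-invariant scheme started from the projection of planar $1$-periodic data lives on this torus. Our main example is the rectangular mesh $\mathcal T_\theta$, $0\le\theta<1$, whose cells have height $1$ and widths alternately $1+\theta$ and $1-\theta$. Thus $\mathcal T_0$ is the uniform mesh.

\subsection{Semidiscrete DG schemes}
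Let $V^k$ consist of the $\R^6$-valued piecewise polynomials in $\mathbb P^k$, or in $\mathbb Q^k$ on rectangles. Let $\Pi$ be the $L^2$ projection onto $V^k$. Choose constant matrices $D_\nu=D_{-\nu}$ such that $HD_\nu$ is symmetric positive definite. The DG scheme for \eqref{eq:gp}, with numerical flux $\{F_\nu\}-D_\nu[U]$, is
\begin{equation}\label{eq:dg}
\int\partial_tU_h\cdot\phi+\cA(U_h;\phi)=0\qquad\text{for all }\phi\in V^k,
\end{equation}
where
\[
\cA(U;\phi)=\sum_K\int_K\phi\cdot A_i(U)\partial_iU
+\sum_e\int_e\Bigl(\{\phi\}\cdot[F_\nu]+\{\phi\cdot S\}[B_\nu]+[\phi]\cdot D_\nu[U]\Bigr).
\]
The Lax--Friedrichs flux corresponds to $D_\nu=\frac\alpha2I$ with $\alpha>0$.

\subsection{Fully discrete LDF schemes}\label{sub:ldf}
Let $U_h^j$ be piecewise polynomial of any degree, with $\nabla\cdot\bm B=0$ in each cell. Its cell averages are advanced by
\begin{equation}\label{eq:ms}
\begin{gathered}
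\overline U^{j+1}=\sum_{\ell=0}^{m-1}\Bigl(c_\ell\overline U^{j-\ell}+\Delta t\,d_\ell\,\mathcal H(U_h^{j-\ell})\Bigr),\\
\mathcal H_K=-\frac1{|K|}\sum_{e\subset\partial K}\int_eG(U^-,U^+;\bm\nu).
\end{gathered}
\end{equation}
Here $\bm\nu$ is the outward normal, and face integrals use a positive quadrature that is exact for the traces of $U_h$. The step is $\Delta t=\lambda h$ with $\lambda$ fixed. We assume $c_\ell,d_\ell\ge0$, $c_0>0$, $\sum c_\ell=1$, and $\sum d_\ell=\sum(\ell+1)c_\ell$. This includes forward Euler and, with constant steps, the multistep method used in \cite{CWY}.

The higher moments may be evolved and limited in any way, subject to
\begin{equation}\label{eq:cap}
\epsilon_h:=\max_{j,K}\|U_h^j-\overline U_K^j\|_{L^\infty(K)}=o(h^{1/2}).
\end{equation}
This is automatic for piecewise constants. At higher order it can be enforced by contracting each polynomial toward its average until the deviation is at most $h^{3/4}$, a classical device \cite{CL}. The contraction is inactive where the deviation is $O(h)$. By \cite[Theorem~4.2]{CWY}, it preserves positivity, the LDF property, and all the prescribed entropy inequalities.

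We consider two fluxes $G$.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item The HLL flux with the Godunov--Powell correction of \cite{WS19,CWY}:
\[
G=\frac{a^+F_\nu(U^-)-a^-F_\nu(U^+)+a^+a^-[U]-a^-[B_\nu]S(U^-)}{a^+-a^-}.
\]
The speeds $a^-<0<a^+$ are continuous in the traces, and $a^-=-a^+$ when both traces equal one state at rest. Constant symmetric speeds and the baseline speeds of \cite[Section~3.1]{CWY} qualify.
\item A flux with characteristic dissipation:
\[
G=F^\#_\nu-\mathsf M_\nu[U]+\tfrac12[B_\nu]S(U^-).
\]
Here $F_\nu^\#$ is smooth, symmetric, consistent, and conservative. The matrix $\mathsf M_\nu$ is continuous, invariant under reversal of the face, and equal to $\frac12|A_\nu|+\delta I$ for equal traces, where $\delta>0$. Entropy-stable fluxes of the type in \cite{CK}, with the entropy fix $\delta I$, have this form.
\end{enumerate}

\subsection{The main result}

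\begin{definition}[Shock defect]\label{def:defect}
A scheme has a \emph{shock defect} at $U_*$ in the direction $\bm n$ if there are $R,c_*>0$ with the following property. Let $T>0$, and let $U$ be a planar entropy solution on $[0,T]$ with values in $\mathbb B_R$. Let $U_h$, $h\to0$, be numerical solutions on $\mathbb T_h$ with values in $\mathbb B_R$ whose starting values converge to $U_0$ in mean square. Then
\begin{equation}\label{eq:defect}
\liminf_{h\to0}\int_0^T\frac1{|\mathbb T_h|}\int_{\mathbb T_h}|U_h-U|\,d\bm x\,dt\ \ge\ c_*\int_0^T\Sigma(t)\,dt .
\end{equation}
\end{definition}

\begin{theorem}[Non-convergence]\label{thm:main}
Let $\bm n$ be rational with $n_1n_2\ne0$. Each of the following schemes has a shock defect at some state $U_*$.
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item The $\mathbb Q^k$ DG scheme \eqref{eq:dg} with the Lax--Friedrichs flux on $\mathcal T_\theta$, if $k$ is odd or $\theta>0$.
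\item The scheme \eqref{eq:ms}--\eqref{eq:cap} of any degree with the flux {\rm(F1)} on $\mathcal T_\theta$, if $\theta>0$.
\item The scheme \eqref{eq:ms}--\eqref{eq:cap} of any degree with the flux {\rm(F2)} on the uniform mesh, if $|n_1|\ne|n_2|$.
\end{enumerate}
In {\rm(b)} and {\rm(c)} this holds for every sufficiently small $\lambda>0$.
\end{theorem}

\begin{remark}[Scope]\label{rem:scope}
The radius $R$ does not depend on the strength of the shocks. For a weak shock the theorem is therefore an alternative: either the scheme overshoots by an amount independent of the shock strength, or its error does not tend to zero. We do not prove that the numerical solutions remain in $\mathbb B_R$. The initial data may be the ordinary projections of smooth, exactly solenoidal fields.

We do not treat LDF schemes of positive degree without \eqref{eq:cap}. The excluded case of even $k$ and $\theta=0$ in (a) cannot simply be added, since it contains the scheme of \cite{Wu18}.
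\end{remark}

\section{A spurious entropy inequality}\label{sec:H}

In Sections~\ref{sec:H}--\ref{sec:time} we rescale space and time by $1/h$. Cells then have unit size, the torus has area of order $1/h$, and time runs up to $T/h$. We write $\|\cdot\|$ for the $L^2$ norm, and $\|\cdot\|_*$ for the cellwise $H^1$ norm, which controls traces. To cover \eqref{eq:ms} later, we study the perturbed equation
\begin{equation}\label{eq:pert}
\int\partial_tU\cdot\phi+\cA(U;\phi)=\sum_e\int_e\fp\cdot[\phi]+\int\fq\cdot\phi,\qquad\phi\in V^k .
\end{equation}
The norm of $\fp$ is taken over the faces. Throughout, $u=U-U_*\in V^k$ satisfies $\|u\|_\infty\le R$, with $R$ small.

\subsection{A norm measuring the dissipation}
Fix a smooth even function $\chi$ that equals $1$ near $0$ and is supported in $(-\pi/L,\pi/L)$. Define the planar part of $u$ and the remainder by
\[
W(x)=\sum_{\xi\in2\pi h\mathbb Z}\chi(\xi)\,\operatorname{mean}\bigl(e^{-\ii\xi x}u\bigr)\,e^{\ii\xi x},\qquad z=u-W,
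\]
and set
\[
\cN(u)^2=\|z\|^2+\|W^{(k+1)}\|^2 .
\]
The map $u\mapsto W$ has a periodized Schwartz kernel. Hence $|W|+|W'|\le CR$ and $\cN(u)\le C\|u\|$.

\begin{lemma}[Nonlinear estimates]\label{lem:moser}
Let $f$ be smooth with $f(0)=0$ and $Df(0)=0$. Then
\[
\|z\|_*\le C\cN,\qquad \|(I-\Pi)f(u)\|_*\le CR\,\cN .
\]
Moreover, $(A_i(U)-A_i^*)\partial_iu=g+\tilde g$, where $g$ is smooth and planar and
\[
\|g^{(k)}\|+\|\tilde g\|\le CR\,\cN .
\]
\end{lemma}

\begin{proof}
We have $z=\Pi z+(\Pi W-W)$. The first bound follows from the inverse inequality and the Bramble--Hilbert lemma.

The Gagliardo--Nirenberg inequalities give
\[
\|W^{(i_1)}\cdots W^{(i_l)}\|\le C\|W\|_\infty^{l-1}\|W^{(k+1)}\|\qquad\text{if } i_1+\dots+i_l=k+1,
\]
with a constant independent of the period. By the chain rule, $\|f(W)^{(k+1)}\|\le CR\cN$, which bounds $\|(I-\Pi)f(W)\|_*$. Also $\|f(u)-f(W)\|_*\le CR\|z\|_*$. This proves the second bound.

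Finally, take $g=(A_n(U_*+W)-A_n^*)W'$. The same product estimate bounds $g^{(k)}$, and $|\tilde g|\le CR(|z|+|\nabla z|)$.
\end{proof}

\subsection{Discrete production of companion quantities}
Call a smooth function $\Psi(U)$ a \emph{companion} if the one-form $\Omega_n=D\Psi\,A_n$ is exact near $U_*$. By \eqref{eq:prim}, smooth planar solutions transport $s$ and $B_n$. Hence every function $\rho f(s,B_n)$ is a companion, with $\Omega_n=d(v_n\Psi)$.

The tangential form $\Omega_\tau=D\Psi\,A_\tau$ need not be closed. Let $\omega=d\Omega_\tau$ at $U_*$, and define
\begin{equation}\label{eq:Q}
\cQ_\Psi(u)=-\sum_e\int_eD^2\Psi(U_*)\bigl([u],D_\nu[u]\bigr)
-\frac12\sum_K\int_K\omega(u,\partial_\tau u)-\frac12\sum_e\int_e\nu_\tau\,\omega(\{u\},[u]).
\end{equation}
Integration by parts shows that $\cQ_\Psi$ is unchanged when a smooth planar function is added to $u$. Thus $\cQ_\Psi(u)=\cQ_\Psi(z)$ and $|\cQ_\Psi(u)|\le C\cN^2$.

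\begin{lemma}[Production formula]\label{lem:prod}
For every companion $\Psi$,
\[
-\cA\bigl(U;\Pi\,\nabla\Psi(U)\bigr)=\cQ_\Psi(u)+O(R\cN^2).
\]
Consequently, along solutions of \eqref{eq:pert},
\[
\frac d{dt}\int\Psi(U)=\cQ_\Psi(u)+O\bigl(R\cN^2+\cN\|\fp\|+\|\fq\|_{L^1}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\phi=\nabla\Psi(U)$. The part of $\phi$ that is affine in $u$ lies in $V^k$, so Lemma~\ref{lem:moser} gives $\|\phi-\Pi\phi\|_*\le CR\cN$. Consider $\cA(U;\phi-\Pi\phi)$. The polynomial $A_i^*\partial_iu$ drops out of the volume term, and $\|(I-\Pi)(g+\tilde g)\|\le C\cN$. Each face term contains a factor of size $|[z]|$. Hence
\[
\cA(U;\phi-\Pi\phi)=O(R\cN^2).
\]

On a face let $U^\sigma=U^-+\sigma[U]$. By the trapezoidal rule,
\[
\{\phi\}\cdot[F_\nu]+\{\phi\cdot S\}[B_\nu]=\int_0^1(\nu_n\Omega_n+\nu_\tau\Omega_\tau)(U^\sigma)[U]\,d\sigma+O(|[U]|^3).
\]
Therefore
\[
\cA(U;\phi)=\mathcal I_n(U)+\mathcal I_\tau(U)+\sum_e\int_eD^2\Psi(U_*)\bigl([u],D_\nu[u]\bigr)+O(R\cN^2),
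\]
where, for $\mu\in\{n,\tau\}$,
\[
\mathcal I_\mu(U)=\sum_K\int_K\Omega_\mu(U)\partial_\mu U+\sum_e\int_e\nu_\mu\int_0^1\Omega_\mu(U^\sigma)[U]\,d\sigma .
\]
Since $\Omega_n$ is exact, $\mathcal I_n=0$ on the torus.

We compute the first variation of $\mathcal I_\tau$ in a direction $w$. The boundary terms from the cells cancel the endpoint terms from the faces, leaving
\[
\sum_K\int_Kd\Omega_\tau(U)(w,\partial_\tau U)+\sum_e\int_e\nu_\tau\int_0^1d\Omega_\tau(U^\sigma)(w^\sigma,[U])\,d\sigma .
\]
Apply this along the path $U_*+W+\vartheta z$, $0\le\vartheta\le1$. At $\vartheta=0$ we have $\mathcal I_\tau=0$, because $W$ is planar and continuous. Along the path, $\partial_\tau U=\vartheta\partial_\tau z$, $[U]=\vartheta[z]$, and $d\Omega_\tau=\omega+O(R)$. Thus
\[
\mathcal I_\tau(U)=\frac12\sum_K\int_K\omega(z,\partial_\tau z)+\frac12\sum_e\int_e\nu_\tau\,\omega(\{z\},[z])+O(R\cN^2).
\]
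This proves the first claim. For the second, test \eqref{eq:pert} with $\Pi\phi$, which is bounded and has jumps of norm $O(\cN)$.
\end{proof}

\subsection{Slow modes and the monopole coefficients}
Let $\cA_*$ be the linearization of $\cA$ at $U_*$, and define $\cL$ on $V^k$ by $\int\cL u\cdot\phi=-\cA_*(u;\phi)$. Integration by parts gives
\begin{equation}\label{eq:lin}
\cA_*(u;\phi)=-\sum_K\int_K\partial_i\phi\cdot A_i^*u-\sum_e\int_e[\phi]\cdot\bigl(A_\nu^*\{u\}-D_\nu[u]\bigr).
\end{equation}
In the inner product $\langle u,w\rangle=\int u\cdot Hw$,
\begin{equation}\label{eq:diss}
\langle u,\cL u\rangle=-\sum_e\int_e[u]\cdot HD_\nu[u].
\end{equation}

For $|\xi|\le\pi/L$, let $V_\xi$ be the space of complex piecewise polynomials with $u(\cdot+\bm g)=e^{\ii\xi\,\bm n\cdot\bm g}u$ for all $\bm g\in\Gamma$. Each $u\in V^k$ is an orthogonal sum of Bloch components $u_\xi\in V_\xi$. The operator $\cL$ and the forms $\cN^2$ and $\cQ_\Psi$ act diagonally on this sum. On $V_\xi$ we take norms and forms per unit area, and we extend quadratic forms to Hermitian ones. Restriction to one period of cells identifies $\cL|_{V_\xi}$ with a matrix that is analytic in $\xi$. We assume:
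\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item The only eigenfunctions of $\cL$ in the spaces $V_\xi$ whose eigenvalues have zero real part are the constants in $V_0$.
\end{enumerate}

For $y\in\R^6$, the \emph{cell problem} asks for a $\Gamma$-periodic function $Z_y$ such that
\begin{equation}\label{eq:cell}
Z_y+\frac{x^{k+1}}{(k+1)!}\,y\ \text{ is cellwise in }V^k,\qquad
\cA_*(Z_y;\phi)=0\quad\text{for all }\phi\in V_0 .
\end{equation}
The periodic function $(\Pi-I)x^{k+1}y/(k+1)!$ meets the first requirement. By \eqref{eq:lin}, $\cA_*(\,\cdot\,;\phi)$ vanishes for constant $\phi$. By (H1), $\cL$ maps $V_0$ onto its mean-zero subspace. So \eqref{eq:cell} has a solution, unique up to a constant, and we normalize it to have mean zero.

Define, per unit area,
\[
\mathsf Q_\Psi(y)=\cQ_\Psi(Z_y),\qquad \mathsf D(y)=\sum_e\int_e[Z_y]\cdot HD_\nu[Z_y].
\]
The \emph{monopole coefficients} are $\kappa_j=\mathsf Q_{\rho B_n}(r_j)$, $j=1,\dots,4$. Our remaining hypotheses are:
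\begin{enumerate}[label=(H\arabic*),leftmargin=3em,start=2]
\item The form $\mathsf D$ is positive definite on $\mathcal E_0$.
\item The numbers $\kappa_1,\dots,\kappa_4$ are nonzero and have a common sign $\varsigma$.
\end{enumerate}

\begin{lemma}[Slow modes]\label{lem:slow}
Assume {\rm(H1)}. For small $|\xi|$ there is an $\cL$-invariant splitting $V_\xi=E_\xi\mathbb C^6\oplus V_\xi^f$ with uniformly bounded projections. The spectrum of $\cL$ on $V^f_\xi$ stays in a compact subset of the open left half-plane, and
\begin{equation}\label{eq:slow}
\begin{aligned}
E_\xi y&=e^{\ii\xi x}\bigl(y+(\ii\xi)^{k+1}Z_y\bigr)+O(|\xi|^{k+2}|y|),\\
\cL E_\xi&=E_\xi\bigl(-\ii\xi A_n^*+O(|\xi|^{k+2})\bigr),
\end{aligned}
\end{equation}
the first error being measured in $\|\cdot\|_*$. For $u=E_\xi y+u^f$, the quantity $\cN(u)$ is uniformly equivalent to $|\xi|^{k+1}|y|+\|u^f\|$. Moreover,
\begin{equation}\label{eq:Qslow}
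\cQ_\Psi(E_\xi y)=\xi^{2k+2}\mathsf Q_\Psi(y)+O(|\xi|^{2k+3}|y|^2).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:diss} and (H1), zero is a semisimple eigenvalue on $V_0$ of multiplicity six, and all other eigenvalues have negative real part. Let $P_\xi$ be the analytic continuation of its spectral projection, and put $V_\xi^f=\ker P_\xi$.

Let $\widetilde E_\xi y$ be the projection by $\Pi$ of $e^{\ii\xi x}(y+(\ii\xi)^{k+1}Z_y)$. By Taylor expansion and the first condition in \eqref{eq:cell}, projecting changes this function by $O(|\xi|^{k+2}|y|)$. The planar function $e^{\ii\xi x}y$ has no jumps. The second condition in \eqref{eq:cell} gives $\cA_*(e^{\ii\xi x}Z_y;\overline\phi)=O(|\xi||y|\|\phi\|)$ for $\phi\in V_\xi$. Hence
\[
\cL\widetilde E_\xi=-\ii\xi\widetilde E_\xi A_n^*+O(|\xi|^{k+2}).
\]
Apply $I-P_\xi$ and invert $\cL$ on $V_\xi^f$. For small $\xi$ this yields $(I-P_\xi)\widetilde E_\xi=O(|\xi|^{k+2})$. Then $E_\xi=P_\xi\widetilde E_\xi$ satisfies \eqref{eq:slow}.

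The upper bound for $\cN$ follows from \eqref{eq:slow}. For the lower bound, write the planar part of $u$ as $W=e^{\ii\xi x}\tilde y$. Then
\[
u=\Pi W+\Pi z=E_\xi\tilde y+O(|\xi|^{k+1}|\tilde y|+\|z\|),
\]
so $|y-\tilde y|+\|u^f\|\le C\cN(u)$. Also $|\xi|^{k+1}|\tilde y|\le\cN(u)$ by definition.

Finally, \eqref{eq:Qslow} follows from \eqref{eq:slow} after subtracting the planar function $e^{\ii\xi x}y$.
\end{proof}

To control the waves in $\mathcal E_0$, we use the companion
\[
\Psi_0=\frac\rho2\left(\frac{(s-s_*)^2}{\gamma}+\frac{\gamma-1}{p_*}(B_n-B_{n,*})^2\right).
\]

\begin{lemma}[The contact family]\label{lem:contact}
We have $\mathsf Q_{\Psi_0}(r_j)=0$ for $j=1,\dots,4$, and $\mathsf Q_{\Psi_0}=-\mathsf D$ on $\mathcal E_0$.
\end{lemma}

\begin{proof}
Let $P_0$ be the $H$-orthogonal projection onto $\mathcal E_0$. At $U_*$ the gradient of $\Psi_0$ vanishes, and by \eqref{eq:hess} its Hessian is $HP_0$. Applying Lemma~\ref{lem:prod} to $\epsilon u$ and letting $\epsilon\to0$ gives $\cQ_{\Psi_0}(u)=\operatorname{Re}\langle P_0u,P_0\cL u\rangle$.

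Let $u=E_\xi r_j$. By \eqref{eq:slow}, $P_0u=O(|\xi|^{k+1})$ and $P_0\cL u=O(|\xi|^{k+2})$. So \eqref{eq:Qslow} gives $\mathsf Q_{\Psi_0}(r_j)=0$.

For $u=E_\xi y$ with $y\in\mathcal E_0$, the same bounds hold with $I-P_0$ in place of $P_0$. Hence $\cQ_{\Psi_0}(u)=\operatorname{Re}\langle u,\cL u\rangle+O(|\xi|^{2k+3})$. By \eqref{eq:diss} and \eqref{eq:slow}, this equals $-\xi^{2k+2}\mathsf D(y)+O(|\xi|^{2k+3})$.
\end{proof}

\subsection{The inequality and the error bound}
Under (H1)--(H3), Lemma~\ref{lem:contact} allows us to choose $\Lambda$ large and then $\epsilon>0$ small so that the companion
\begin{equation}\label{eq:Psi}
\Psi=\varsigma\rho B_n-\Lambda\Psi_0-\epsilon\rho s
\end{equation}
has $\mathsf Q_\Psi$ positive definite on each eigenspace of $A_n^*$.

\begin{theorem}[Spurious entropy inequality]\label{thm:H}
Assume {\rm(H1)--(H3)}. There are $R,c_1>0$ and a quadratic form $\cC$, with $|\cC(u)|\le C\|u\|\cN(u)$, such that every solution of \eqref{eq:pert} with values in $\mathbb B_R$ satisfies
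\begin{equation}\label{eq:H}
\frac d{dt}\left(\int\Psi(U)+\cC(u)\right)\ge c_1\cN^2-C\cN\bigl(\|\fp\|+\|\fq\|\bigr)-C\|\fq\|_{L^1}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The compensator.} Work in an $H$-orthonormal eigenbasis of $A_n^*$. Let $\mathsf Q^{\rm d}$ be the block-diagonal part of $\mathsf Q_\Psi$ with respect to the eigenspaces. It is positive definite. For distinct eigenvalues $\lambda_j\ne\lambda_l$, define the blocks $J_{jl}=-(\mathsf Q_\Psi)_{jl}/(\lambda_l-\lambda_j)$, and set $J_{jj}=0$. Then $J$ is real and skew, and
\[
JA_n^*-A_n^*J=\mathsf Q^{\rm d}-\mathsf Q_\Psi .
\]
On a subspace where $\cL$ is stable, let $\mathcal W(w)=\int_0^\infty\|e^{t\cL}w\|^2dt$. Its derivative along $w_t=\cL w$ is $-\|w\|^2$. Define $\cC$ on Bloch components by
\[
\cC(u_\xi)=\begin{cases}
\xi^{2k+1}\,\overline y^{\top}(\ii J)y-\Lambda_1\mathcal W(u^f),&|\xi|\le\xi_0,\quad u_\xi=E_\xi y+u^f,\\
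-\Lambda_2\mathcal W(u_\xi),&|\xi|>\xi_0 .
\end{cases}
\]
By Lemma~\ref{lem:slow}, (H1), and compactness, the forms $\mathcal W$ are uniformly bounded for fixed $\xi_0$. For $|\xi|>\xi_0$, $\cN(u_\xi)$ is equivalent to $\|u_\xi\|$. The bound $|\cC|\le C\|u\|\cN$ follows.

\emph{The linear flow.} Let $\dot\cC$ denote the derivative of $\cC$ along $u_t=\cL u$. For $|\xi|\le\xi_0$, Lemma~\ref{lem:slow} and the bound $|\cQ_\Psi|\le C\cN^2$ give
\[
(\cQ_\Psi+\dot\cC)(u_\xi)\ge\xi^{2k+2}\mathsf Q^{\rm d}(y)-C|\xi|^{2k+3}|y|^2-C|\xi|^{k+1}|y|\,\|u^f\|+(\Lambda_1-C)\|u^f\|^2 ,
\]
with $C$ independent of $\xi_0$ and $\Lambda_1$. Choose $\Lambda_1$ large and $\xi_0$ small. Then choose $\Lambda_2$ large enough to dominate $\cQ_\Psi$ for $|\xi|>\xi_0$. Summing over $\xi$, we obtain for some $c_1>0$
\begin{equation}\label{eq:coerc}
\cQ_\Psi(u)+\dot\cC(u)\ge2c_1\cN(u)^2 .
\end{equation}

\emph{The nonlinear remainder.} Let $N=u_t-\cL u$. For $w\in V^k$ with components $w_\xi=E_\xi y_\xi+w_\xi^f$, put
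\[
\|w\|_\sharp^2=\text{area}\times\Bigl(\sum_{|\xi|\le\xi_0}\bigl(\xi^{2k}|y_\xi|^2+\|w^f_\xi\|^2\bigr)+\sum_{|\xi|>\xi_0}\|w_\xi\|^2\Bigr)\le C\|w\|^2 .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:slow}, $N$ contributes at most $C\cN(u)\|N\|_\sharp$ to $\frac d{dt}\cC$.

The nonlinear face terms in $\cA$ are $O(R|[z]|)$. So Lemma~\ref{lem:moser} gives $N=-\Pi g+\widetilde N$ with
\[
\|\widetilde N\|\le C(R\cN+\|\fp\|+\|\fq\|).
\]
Expand the planar function $g$ in a Fourier series. The frequencies $|\xi|>\xi_0$ have total norm at most $C\|g^{(k)}\|$. For $|\xi|\le\xi_0$, \eqref{eq:slow} gives $\Pi(e^{\ii\xi x}\hat g)=E_\xi\hat g+O(|\xi|^{k+1}|\hat g|)$. Therefore $\|\Pi g\|_\sharp\le C\|g^{(k)}\|\le CR\cN$.

Combining these bounds with \eqref{eq:coerc} and Lemma~\ref{lem:prod}, and taking $R$ small, proves \eqref{eq:H}.
\end{proof}

\begin{proposition}[Criterion for a shock defect]\label{prop:crit}
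Assume {\rm(H1)--(H3)}. There are $R,c_*,\eta>0$ with the following property. Let $U$ be a planar entropy solution with values in $\mathbb B_R$. Consider solutions of \eqref{eq:pert} with values in $\mathbb B_R$ whose initial values converge to $U_0$ in mean square. Suppose that, uniformly for $t\le T/h$,
\begin{equation}\label{eq:small}
\int_0^t\bigl(\|\fp\|^2+\|\fq\|^2+\|\fq\|_{L^1}\bigr)\le\eta\int_0^t\cN^2+o(h^{-1}).
\end{equation}
Then $\int_0^{T/h}\cN^2=O(h^{-1})$ and \eqref{eq:defect} holds. In particular, the scheme \eqref{eq:dg} has a shock defect.
\end{proposition}

\begin{proof}
Denote the solutions of \eqref{eq:pert} by $U_h$. For small $\eta$, Young's inequality and \eqref{eq:H} give
\[
\left(\int\Psi(U_h)+\cC\right)\bigg|_0^t\ge\frac{c_1}4\int_0^t\cN^2-o(h^{-1}).
\]
The left side is $O(h^{-1})$, which proves the first claim. Since $\|u\|\le Ch^{-1/2}$, dividing by the area gives
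\begin{equation}\label{eq:mean}
\operatorname{mean}\Psi(U_h(t))\ge\operatorname{mean}\Psi(U_h(0))-Ch^{1/2}\bigl(\cN(t)+\cN(0)\bigr)-o(1).
\end{equation}
The time average of $h^{1/2}\cN(t)$ is $O(h^{1/2})$. Also $h^{1/2}\cN(0)\to0$. Indeed, $\cN(w)\le C\|w\|$ for all $w$, and $\cN(w)\le C\|w^{(k+1)}\|$ for planar $w$, so it suffices to approximate $U_0$ by smooth planar functions.

For the exact solution, in the original variables, $B_n$ is constant and mass is conserved. The terms of \eqref{eq:Psi} involving $B_n$ therefore have constant integral. Reduce $R$ so that $\frac\epsilon2s+\frac{\Lambda}{2\gamma}(s-s_*)^2$ is increasing in $s$ on $\mathbb B_R$. Then \eqref{eq:mono} gives
\[
\int_0^1\Psi(U(t))\,dx\le\int_0^1\Psi(U_0)\,dx-\frac\epsilon2\Sigma(t).
\]
Subtract this from \eqref{eq:mean} at the corresponding time and integrate in time. Since $\Psi$ is Lipschitz on $\mathbb B_R$, \eqref{eq:defect} follows.
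\end{proof}

\begin{remark}[Monopoles in the limit]
Suppose that $U_h$ converges strongly to a planar limit that conserves mass and satisfies \eqref{eq:mono}. Let $b_0$ be the constant initial normal field. The same argument shows that, for almost every $t$, the limit satisfies $\|B_n(t)-b_0\|_{L^1}\ge c_*'\,\Sigma(t)$ with $c_*'>0$, where $\Sigma$ is its own entropy production. Such a limit cannot both produce entropy and be divergence-free.
\end{remark}

\section{Evaluation of the monopole coefficients}\label{sec:coef}

We now verify (H1)--(H3) for the linearizations that occur in Theorem~\ref{thm:main}. In cases (b) and (c) the relevant degree will be $k=0$, whatever the degree of the scheme.

\begin{lemma}[Absence of undamped modes]\label{lem:H1}
Hypothesis {\rm(H1)} holds if $k=0$, or if $A_\nu^*$ is invertible for every face normal.
\end{lemma}

\begin{proof}
By \eqref{eq:diss}, an eigenfunction $u$ whose eigenvalue $\mu$ has zero real part has no jumps. For $k=0$ it is therefore constant.

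For $k\ge1$ it satisfies $\mu u+A_i^*\partial_iu=0$ in each cell, because $V^k$ is invariant under differentiation. Differentiation is nilpotent on polynomials, so $\mu=0$. Since the faces are noncharacteristic, the polynomials in adjacent cells agree on their common face together with all derivatives. Hence $u$ is a single bounded polynomial, and so is constant.
\end{proof}

\subsection{The cell problem on rectangular meshes}
Consider $\mathbb Q^k$ elements on $\mathcal T_\theta$, with $D_{e_i}=\frac{\alpha_i}2I$. If $k\ge1$, assume that $A_1^*$ and $A_2^*$ are invertible. Modulo $\mathbb Q^k$ we have $x^{k+1}=n_1^{k+1}x_1^{k+1}+n_2^{k+1}x_2^{k+1}$. We therefore seek
\[
Z_y=n_1^{k+1}Z_1(x_1)+n_2^{k+1}Z_2(x_2).
\]

Fix a direction $i$ and drop the index. The cell widths are $1\pm\vartheta$, where $\vartheta=\theta$ for $i=1$ and $\vartheta=0$ for $i=2$. Let $L_k$ be the Legendre polynomial mapped to a cell. On cells of type $\pm$, put
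\[
Z=\zeta_\pm L_{k+1}\,y+L_k\,w_\pm,\qquad \zeta_\pm=-\frac{(k+1)!}{(2k+2)!}(1\pm\vartheta)^{k+1}.
\]
This meets the first condition in \eqref{eq:cell}. Set $\zeta_s=\zeta_++(-1)^k\zeta_-$ and $\zeta_a=\zeta_+-(-1)^k\zeta_-$, and define $w_s,w_a$ in the same way. At the right end of a cell of type $\pm$, up to a common factor $(\pm1)^k$,
\begin{equation}\label{eq:traces}
2\{Z\}=w_s\pm\zeta_ay,\qquad -[Z]=\zeta_sy\pm w_a .
\end{equation}
Choose
\[
w_a=-\frac{\zeta_a}{\alpha}A^*y,\qquad
w_s=\begin{cases}-\alpha\zeta_s(A^*)^{-1}y,&k\ge1,\\ 0,&k=0.\end{cases}
\]
The flux $A^*\{Z\}-\frac\alpha2[Z]$ then vanishes for $k\ge1$, and it is the same on all faces for $k=0$. Since $Z$ is orthogonal to polynomials of degree $k-1$, \eqref{eq:lin} shows that \eqref{eq:cell} holds. The additive constant affects neither $\mathsf Q_\Psi$ nor $\mathsf D$.

By \eqref{eq:traces}, all jumps vanish only if $\zeta_sy=0$ and $\zeta_aA^*y=0$. For even $k$ we have $\zeta_s\ne0$. For odd $k$ we have $\zeta_a\ne0$, and $A^*$ is invertible. This proves (H2).

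For $\Psi=\rho B_n$ we have $D^2\Psi(w,w)=2w_\rho w_{B_n}$. By \eqref{eq:prim},
\[
\Omega_\tau=d(\rho B_nv_\tau)+\rho B_n\,dv_\tau-\rho B_\tau\,dv_n,
\]
so that
\begin{equation}\label{eq:omega}
\omega=d(\rho B_n)\wedge dv_\tau-d(\rho B_\tau)\wedge dv_n .
\end{equation}
Take $y=r$, a magnetoacoustic eigenvector, and recall that $r_{B_n}=0$. In \eqref{eq:Q} the cross terms between $Z_1$ and $Z_2$ vanish, since the derivative of a periodic function, jumps included, has mean zero. Over two consecutive cells, \eqref{eq:traces} and $\int L_kL_{k+1}'=2$ give
\begin{align*}
\textstyle\sum D^2\Psi\bigl([Z],\tfrac\alpha2[Z]\bigr)&=2\alpha\,(w_a)_\rho(w_a)_{B_n},\\
\textstyle\int\omega(Z,Z')&=\zeta_s\,\omega(w_s,r)+\zeta_a\,\omega(w_a,r),\\
\textstyle\sum\omega(\{Z\},[Z])&=-\zeta_s\,\omega(w_s,r)+\zeta_a\,\omega(w_a,r).
\end{align*}
The terms in $w_s$ cancel. Dividing by the length $2$, we obtain
\begin{equation}\label{eq:kappa}
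\kappa=-m_1\mathsf k_1-m_2\mathsf k_2,
\end{equation}
where
\[
m_i=\frac{n_i^{2k+2}\zeta_{a,i}^2}{\alpha_i},\qquad
\mathsf k_i=(A_i^*r)_\rho(A_i^*r)_{B_n}-\frac{\tau_i}2\,\omega(A_i^*r,r).
\]
Note that $m_1>0$ exactly when $k$ is odd or $\theta>0$.

\subsection{States with a common sign}
Take $\rho=1$ and $\bm v=0$ at $U_*$, and write $a^2=\gamma p$ and $b=B_n$. Assume $0<b<a$. Let $r$ have speed $c$, density component $\varrho$, and magnetic component $\beta\bm\tau$. By \eqref{eq:prim},
\begin{equation}\label{eq:eig}
(c^2-a^2)\varrho=B_\tau\beta,\qquad (c^2-b^2)\beta=c^2B_\tau\varrho .
\end{equation}
Appendix~\ref{app} shows that \eqref{eq:kappa} becomes
\begin{equation}\label{eq:form}
-2\kappa=\varrho(\mu_1\varrho+\mu_2\beta),
\end{equation}
with
\begin{equation}\label{eq:muLF}
\mu_1=a^2(m_1n_2B_2+m_2n_1B_1),\qquad \mu_2=n_1n_2(m_1-m_2)(c^2+|\bm B|^2).
\end{equation}

Next consider $k=0$ on $\mathcal T_0$ with $D_{e_i}=\frac12|A_i^*|+\delta I$. The cell problem is solved by $Z_y=-(x-x_K)y$, where $x_K$ is the value of $x$ at the cell center. The jumps are $n_iy$, so (H2) holds. The terms containing $\omega$ vanish, because all the vectors involved are parallel to $y$. Thus
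\[
-2\kappa=\varrho\sum_in_i^2\,(|A_i^*|r)_{B_n}.
\]
By Appendix~\ref{app}, this again has the form \eqref{eq:form}. With $\sigma_i=(a^2+|\bm B|^2+2a|B_i|)^{1/2}$,
\begin{equation}\label{eq:muRoe}
\begin{aligned}
\mu_1&=a^2n_1n_2\Bigl(\frac{n_1B_2}{\sigma_1}+\frac{n_2B_1}{\sigma_2}\Bigr),\\
\mu_2&=n_1n_2\Bigl(n_1^2\frac{|\bm B|^2+a|B_1|}{\sigma_1}-n_2^2\frac{|\bm B|^2+a|B_2|}{\sigma_2}\Bigr).
\end{aligned}
\end{equation}

\begin{proposition}[Realizability of the criterion]\label{prop:real}
Let $n_1n_2\ne0$. Hypotheses {\rm(H1)--(H3)} hold at some state $U_*$ in each of the following cases:
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item $\mathbb Q^k$ elements on $\mathcal T_\theta$ with $D_\nu=\frac\alpha2I$, where $k$ is odd or $\theta>0$;
\item $k=0$ on $\mathcal T_\theta$ with $\theta>0$ and $D_{e_i}=\frac{\alpha_i}2I$, where $\alpha_i>0$ may depend on $U_*$;
\item $k=0$ on $\mathcal T_0$ with $D_{e_i}=\frac12|A_i^*|+\delta I$, where $|n_1|\ne|n_2|$.
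\end{enumerate}
In {\rm(b)} and {\rm(c)} the state is at rest.
\end{proposition}

\begin{proof}
At $B_\tau=0$ we have $\bm B=b\bm n$, and $\mu_1>0$ in both \eqref{eq:muLF} and \eqref{eq:muRoe}. In case (b), $m_2=0$, so we may divide by $m_1$ and the values of $\alpha_i$ play no role.

In \eqref{eq:muLF}, $\mu_2$ is identically zero or has a fixed sign. In \eqref{eq:muRoe}, at $B_\tau=0$,
\[
\mu_2=n_1n_2\,b\,(|n_1|^3-|n_2|^3)+O(b^2),
\]
which is nonzero if we fix $b$ small. In all cases we can thus choose a small $B_\tau\ne0$ with $\mu_2B_\tau\le0$.

For the fast waves, $c^2\to a^2$ as $B_\tau\to0$, so $\beta/\varrho\to0$ by \eqref{eq:eig}. Hence \eqref{eq:form} is positive for small $B_\tau$. For the slow waves, $c^2<a^2$, so $\varrho\ne0$ and $\varrho\beta$ has the sign of $-B_\tau$. Then $\mu_1\varrho^2>0$ and $\mu_2\varrho\beta\ge0$. All four coefficients $\kappa_j$ are therefore negative.

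If $k\ge1$, we give $U_*$ a small velocity that makes $A_1^*$ and $A_2^*$ invertible. The right side of \eqref{eq:kappa} is continuous in $U_*$, so the signs persist. Hypothesis (H1) follows from Lemma~\ref{lem:H1}, and (H2) was checked above.
\end{proof}

Propositions~\ref{prop:crit} and \ref{prop:real} prove Theorem~\ref{thm:main}(a). Since $a>0$ is arbitrary, the state may be chosen so that $\alpha$ exceeds all wave speeds.

\section{Time discretization and limiting}\label{sec:time}

We prove parts (b) and (c) of Theorem~\ref{thm:main} by showing that the cell averages of \eqref{eq:ms} solve \eqref{eq:pert} with $k=0$ and satisfy \eqref{eq:small}. Let $U_*$ be the state at rest from Proposition~\ref{prop:real}.

\subsection{The numerical flux}
For traces in $\mathbb B_R$, both fluxes can be written as
\begin{equation}\label{eq:G}
G=\{F_\nu\}-D_\nu[U]+\tfrac12[B_\nu]S(U^-)+\fp^\circ+\fq^\circ .
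\end{equation}
Here $\fp^\circ$ changes sign under reversal of the face, and
\[
|\fp^\circ|\le\eta_R|[U]|,\qquad |\fq^\circ|\le\eta_R|[U]|^2,\qquad \eta_R\to0\ \text{ as }R\to0 .
\]
For (F2) this is immediate, with $\fq^\circ=0$. For (F1), let $\alpha_\nu$ be the value of $a^+$ at $U_*$, and put $D_\nu=\frac{\alpha_\nu}2I$. With
\[
\varpi=\frac{a^++a^-}{2(a^+-a^-)},\qquad \mu=\frac{-a^+a^-}{a^+-a^-},
\]
the identity \eqref{eq:G} holds for
\[
\fp^\circ=-\varpi\bigl([F_\nu]+[B_\nu]\{S\}\bigr)-\bigl(\mu-\tfrac{\alpha_\nu}2\bigr)[U],\qquad
\fq^\circ=\tfrac12\varpi[B_\nu][S].
\]
Both $\varpi$ and $\mu-\alpha_\nu/2$ tend to zero with $R$.

\subsection{The multistep update}
In mesh units the time step is $\lambda$. Put $\gamma_i=\sum_{\ell\ge i}c_\ell$ and $\overline\gamma=\sum_i\gamma_i=\sum_\ell d_\ell$. Then \eqref{eq:ms} is equivalent to
\begin{equation}\label{eq:incr}
\sum_{i=0}^{m-1}\gamma_i\bigl(\overline U^{j+1-i}-\overline U^{j-i}\bigr)=\lambda\sum_\ell d_\ell\,\mathcal H(U_h^{j-\ell}).
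\end{equation}
Let $U(t)$ be the piecewise linear function of time whose value at $t_j=(j-m+1)\lambda$, for $j\ge m-1$, is $\sum_i\gamma_i\overline U^{j-i}/\overline\gamma$. It is piecewise constant in space and takes values in $\mathbb B_R$. On $(t_j,t_{j+1})$ its time derivative is a convex combination of the $\mathcal H(U_h^{j-\ell})$.

Define
\[
\Delta_j=\sum_{i=0}^{m-1}\|\overline U^{j+1-i}-\overline U^{j-i}\| .
\]
On this time interval, $\|\overline U^{j-\ell}-U(t)\|\le\Delta_j$ for $0\le\ell<m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(b),(c)}]
\emph{The perturbation.} Fix $\ell$ and $t\in(t_j,t_{j+1})$. On a face $e$, let $\varepsilon_e$ be the largest difference between a trace of $U_h^{j-\ell}$ and the corresponding cell value of $U(t)$. There are $O(h^{-1})$ faces, so \eqref{eq:cap} gives
\begin{equation}\label{eq:eps}
\sum_e\varepsilon_e^2\le C\Delta_j^2+C\epsilon_h^2/h=C\Delta_j^2+o(1).
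\end{equation}
We compare $\mathcal H(U_h^{j-\ell})$ with the right side of the scheme \eqref{eq:dg} for $k=0$, evaluated at $U(t)$.

The terms $\{F_\nu\}-D_\nu[U]$ in \eqref{eq:G} differ by a conservative flux of size $O(\varepsilon_e)$. In the source term, replace $S(U^-)$ by $S(U_K(t))$. The error is $O(\varepsilon_e(|[U(t)]|+\varepsilon_e))$ on each face. The LDF property gives
\[
\sum_{e\subset\partial K}\int_e\tfrac12[B_\nu]=\sum_{e\subset\partial K}\int_e\{B_\nu\},
\]
and the same identity holds for $U(t)$. The two values of $\{B_\nu\}$ differ by a conservative flux of size $O(\varepsilon_e)$. We multiply this difference by $S(U_K(t))=\{S\}-\frac12[S]$. The first part is again a conservative flux, and the second is $O(\varepsilon_e|[U(t)]|)$.

Hence $U(t)$ solves \eqref{eq:pert}. The functions $\fp$ and $\fq$ are convex combinations over $\ell$ of terms satisfying
\[
|\fp_e|\le C\bigl(\eta_R|[U]|+\varepsilon_e\bigr),\qquad
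|\fq_K|\le C\sum_{e\subset\partial K}\bigl(\eta_R|[U]|^2+\varepsilon_e|[U]|+\varepsilon_e^2\bigr).
\]
The jumps of $U(t)$ have norm at most $C\cN(t)$, and $\fq$ is bounded. Thus, for every $\eta'>0$,
\begin{equation}\label{eq:pq}
\|\fp\|^2+\|\fq\|^2+\|\fq\|_{L^1}\le C(\eta_R+\eta')\cN(t)^2+C_{\eta'}\Delta_j^2+o(1).
\end{equation}

\emph{The increments.} We have $(1-\zeta)\sum_i\gamma_i\zeta^i=1-\sum_\ell c_\ell\zeta^{\ell+1}$ and $c_0>0$. So the polynomial $\sum_i\gamma_i\zeta^i$ has no zero in the closed unit disc, and the recursion \eqref{eq:incr} for the increments is stable in $\ell^2$.

By \eqref{eq:eps} at $t=t_j$, the right side of \eqref{eq:incr} has norm at most $C\lambda(\cN(t_j)+\Delta_j+o(1))$. The starting increments have squared norm $o(h^{-1})$. For small $\lambda$, the terms in $\Delta_j$ can be absorbed, and we obtain
\[
\sum_{j\le J}\Delta_j^2\le C\lambda^2\sum_{j\le J}\cN(t_j)^2+o(h^{-1}).
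\]
On each step $U(t)$ is linear in time and $\cN$ is a Hilbert seminorm. Therefore $\lambda\cN(t_j)^2\le4\int_{t_{j-1}}^{t_j}\cN^2$. Also $\cN(0)^2=o(h^{-1})$, as in the proof of Proposition~\ref{prop:crit}. Hence
\begin{equation}\label{eq:Delta}
\lambda\sum_{j\le J}\Delta_j^2\le C\lambda^2\int_0^{t_J}\cN^2+o(h^{-1}).
\end{equation}

\emph{Conclusion.} Choose $R$ and $\eta'$ small, and then $\lambda$ small. Then \eqref{eq:pq} and \eqref{eq:Delta} imply \eqref{eq:small}. By Proposition~\ref{prop:crit}, \eqref{eq:defect} holds for $U(t)$, and $\int_0^{T/h}\cN^2=O(h^{-1})$. By \eqref{eq:Delta} and \eqref{eq:cap}, the space-time mean square distance between $U(t)$ and the numerical solution tends to zero. So \eqref{eq:defect} holds for the numerical solution as well.
\end{proof}

\section{Failure of the Lax--Wendroff theorem}\label{sec:lw}

Theorem~\ref{thm:main} shows that the correct solution is not reached from exact data. We now exhibit a sequence that does converge, to a wrong limit. No bound on the numerical solution is assumed. The discrete data carry a divergence error confined to a vanishing interval. We use all three components of $\bm v$ and $\bm B$.

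\begin{theorem}[A boundedly convergent sequence with a wrong limit]\label{thm:lw}
Consider the first-order forward Euler scheme \eqref{eq:ms} on uniform meshes, with the flux {\rm(F1)} and $a^\pm=\pm\alpha$. Fix a finite family of Harten entropies. For $\alpha$ large and then $\lambda$ small, there are mesh sizes $h\to0$ and periodic initial data with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item The data have uniformly bounded variation and converge in $L^1$ to a constant state.
\item For $0\le t\le1$, the numerical solutions stay in a compact set of admissible states and satisfy all the prescribed cell entropy inequalities.
\item They converge in $L^1$ to a divergence-free function that is not a weak solution of \eqref{eq:mhd}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x=x_1$ range over the circle $[-4,4)$. For any smooth function $b(x)$, the system \eqref{eq:prim} has the smooth solutions
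\[
\rho=p=1,\quad v_1=0,\quad B_1=b(x),\quad (B_2,B_3)=-(v_2,v_3)=(\cos\varphi,\sin\varphi),
\]
where $\varphi_t+b\,\varphi_x=0$. For small $\varepsilon>0$, take $b=b_1(x/\varepsilon)$. Here $b_1$ is smooth, $0\le b_1\le1$, $b_1(0)=0$, and $b_1=1$ outside $(-1,1)$. Take $\varphi(x,0)=\varphi_1(x/\varepsilon)$, where $\varphi_1$ is smooth, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. Call the resulting solution $U^\varepsilon$. Its initial data have variation independent of $\varepsilon$ and converge in $L^1$ to a constant.

Characteristics cannot cross $x=0$. A backward characteristic from a point with $\varepsilon<x<t$ enters $(0,\varepsilon]$ at a positive time and stays there. So $\varphi=1$ in this region. For $t\le1$, we have $\varphi=0$ where $x<-2\varepsilon$ or $x>t+2\varepsilon$. As $\varepsilon\to0$, $U^\varepsilon$ therefore converges boundedly to the function with $B_1\equiv1$ and $\varphi=\mathbf 1_{\{0<x<t\}}$. This limit is divergence-free. Its tangential momentum flux $-(B_2,B_3)$ jumps across the stationary line $x=0$, so it is not a weak solution.

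All the $U^\varepsilon$ take values in the interior of one compact convex set $\mathcal K$ of admissible states. Let $\alpha$ exceed the wave speeds on $\mathcal K$, and let $\lambda\alpha\le1$. For data depending only on $x_1$, the scheme is a smooth, consistent three-point scheme for \eqref{eq:gp}. Its first variation has the coefficients $1-\lambda\alpha$ and $\frac\lambda2(\alpha\pm A_1)$. They are symmetric and nonnegative with respect to the entropy Hessian, so the first variation is $\ell^2$-stable \cite{Friedrichs}.

Strang's theorem \cite{Strang} states that a smooth consistent scheme with an $\ell^2$-stable first variation converges uniformly, on bounded time intervals, to any smooth solution of the quasilinear system. We may thus choose $h(\varepsilon)\to0$ so that the numerical solution with the point values of $U^\varepsilon(\cdot,0)$ as data stays in $\mathcal K$ and within $\varepsilon$ of $U^\varepsilon$. This gives (i), (iii), and the bound in (ii).

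It remains to check the entropy inequalities. Let $(\eta,q)$ be one of the prescribed pairs, with numerical flux $\hat q=\{q_\nu\}-\frac\alpha2[\eta]$. By \cite[Section~3.4]{CWY}, for $\alpha$ large there is $c_2>0$ such that, on $\mathcal K$,
\[
\nabla\eta(U^-)\cdot\bigl(G-F_\nu(U^-)\bigr)-\bigl(\hat q-q_\nu(U^-)\bigr)\ge c_2|[U]|^2 .
\]
Taylor expansion of $\eta$ then gives
\[
\eta(U_K^{j+1})\le\eta(U_K^j)-\lambda\sum_e\hat q-(c_2\lambda-C\lambda^2)\sum_e|[U]|^2,
\]
which is the cell entropy inequality for small $\lambda$.
\end{proof}

\begin{remark}[Other schemes]
The construction of the wrong limit uses only convergence for smooth solutions of \eqref{eq:gp}. It applies to every scheme with that property, whatever its order or mesh.
\end{remark}

\section{Conclusions}\label{sec:con}

Positivity, a locally divergence-free field, fully discrete multi-entropy stability, and high formal order do not together ensure convergence to solutions of the MHD equations. For the schemes of Theorem~\ref{thm:main}, the numerical dissipation that produces entropy at a shock also produces magnetic monopoles at a comparable rate, and refining the mesh does not remove them. For a weak shock the lower bound on the error is cubic in the shock strength, so the effect can be small in computations while still preventing convergence.

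The coefficients $\kappa_j$ give a test that can be applied to a DG scheme on any periodic mesh by solving a finite-dimensional linear problem. Two cases remain open: schemes for which these coefficients vanish although no discrete divergence is preserved, and LDF schemes of positive degree without the bound \eqref{eq:cap}.

\appendix
\section{Two algebraic computations}\label{app}

Throughout, $\rho=1$ and $\bm v=0$. By \eqref{eq:prim}, the eigenvector $r$ has
\[
p'=a^2\varrho,\qquad v_n'=c\varrho,\qquad B_\tau v_n'-bv_\tau'=c\beta,
\]
and it satisfies \eqref{eq:eig}.

\emph{Proof of \eqref{eq:muLF}.} The primitive components of $w=A_1^*r$ are
\[
w_\rho=v_1',\quad w_{B_n}=n_2c\beta,\quad w_{B_\tau}=n_1c\beta,\quad
w_{v_n}=n_1c^2\varrho,\quad w_{v_\tau}=-n_2a^2\varrho-n_1b\beta .
\]
By \eqref{eq:omega},
\begin{align*}
\omega(w,r)&=(w_{B_n}+bw_\rho)v_\tau'-b\varrho\,w_{v_\tau}-(w_{B_\tau}+B_\tau w_\rho)v_n'+(\beta+B_\tau\varrho)w_{v_n}\\
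&=c\beta(n_2v_\tau'-v_1')+b\varrho(n_2a^2\varrho+n_1b\beta)+n_1B_\tau c^2\varrho^2 .
\end{align*}
Now use $\tau_1=-n_2$, $v_1'+n_2v_\tau'=n_1c\varrho$, $c^2\varrho=a^2\varrho+B_\tau\beta$, and $B_2=n_2b+n_1B_\tau$. This gives
\[
\mathsf k_1=\frac{n_2}2\,\varrho\bigl(a^2B_2\varrho+n_1(c^2+|\bm B|^2)\beta\bigr).
\]
Rotating the axes by a right angle replaces $(n_1,n_2,B_2)$ by $(n_2,-n_1,-B_1)$, so
\[
\mathsf k_2=\frac{n_1}2\,\varrho\bigl(a^2B_1\varrho-n_2(c^2+|\bm B|^2)\beta\bigr).
\]
Substitution into \eqref{eq:kappa} proves \eqref{eq:muLF}.

\emph{Proof of \eqref{eq:muRoe}.} In the variables $(p'/a,B_2',B_1',s',\bm v')$, the matrix $(A_1^*)^2$ is block diagonal. It vanishes on $B_1'$, and on $(p'/a,B_2')$ it equals
\[
\mathsf N=\begin{pmatrix}a^2&aB_2\\ aB_2&|\bm B|^2\end{pmatrix},\qquad\text{with}\qquad
\mathsf N^{1/2}=\frac{\mathsf N+a|B_1|I}{\sigma_1}.
\]
For $r$ we have $p'/a=a\varrho$ and $B_2'=n_1\beta$. Hence
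\[
(|A_1^*|r)_{B_n}=\frac{n_2}{\sigma_1}\bigl(a^2B_2\varrho+n_1(|\bm B|^2+a|B_1|)\beta\bigr).
\]
The same rotation gives
\[
(|A_2^*|r)_{B_n}=\frac{n_1}{\sigma_2}\bigl(a^2B_1\varrho-n_2(|\bm B|^2+a|B_2|)\beta\bigr).
\]
Multiplying by $n_1^2$ and $n_2^2$ and adding proves \eqref{eq:muRoe}.

\end{document}
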